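\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rp}{\overline{\mathbb{R}}_+}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\op}{\mathrm{op}_M}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dbar}{d\hspace*{-0.08em}\bar{}\hspace*{0.1em}}

\begin{document}
\title{The Exact Mellin-Edge Quantisation\\ for Corners of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The edge quantisation and the Mellin-edge quantisation of a degenerate symbol are known to agree modulo flat Green symbols. We show that this remainder can be removed, for every singularity order. Each edge amplitude function is equal to the Mellin-edge quantisation of one explicitly given holomorphic symbol. Moreover, the flat Green symbols are precisely the Mellin operators whose symbols are smoothing, holomorphic, rapidly decreasing along the cone axis, and flat at the origin of the half-space formed by the axial variable and the degenerate edge covariable. For second order corners the symbols may take values in the full edge algebra, including its part with asymptotics. As an application we prove continuity in weighted spaces over the infinite singular cone without a calculus for conical exits.
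\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $M$ be a stratified space of singularity order $k\geq1$. Near its most singular stratum it is modelled on a wedge $B^\Delta\times\Sigma$. Here $\Sigma\subseteq\R^d$ is open, we assume $d\geq1$, and $B^\Delta=(\Rp\times B)/(\{0\}\times B)$ is the cone over a compact space $B$ of order $k-1$. Operators on the wedge come from degenerate symbols $p(t,v,\tau,\zeta)=\tilde p(t,v,t\tau,t\zeta)$ with values in operators on $B$. With $p$ one associates a Mellin symbol $h(t,v,w,\zeta)=\tilde h(t,v,w,t\zeta)$ which is entire in $w$. The edge quantisation, which goes back to Schulze \cite{S89}, is the amplitude function
\begin{equation}\label{a}
a(v,\zeta)=t^{-\mu}\epsilon\{\omega_\zeta\op(h)(v,\zeta)\omega'_\zeta+\chi_\zeta\Op_t(p)(v,\zeta)\chi'_\zeta\}\epsilon'.
\end{equation}
It uses the Mellin transform where $t[\zeta]$ is small and the Fourier transform where $t[\zeta]$ is large. The Mellin-edge quantisation is the simpler expression $t^{-\mu}\epsilon\,\op(h)(v,\zeta)\epsilon'$.

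For $k=1$ Gil, Schulze and Seiler \cite{GSS} proved that the two differ by a flat Green symbol. Schulze and Wei \cite[Theorem 3.3]{SW} extended this to $k=2$, for $\tilde p$ in the holomorphic part of the edge algebra on $B$. The iterative approach to higher $k$ is described in \cite{S02}, \cite{S09}, and Chang and Schulze \cite{CS1}, \cite{CS2} study operators and their ellipticity for any singularity order. In the usual presentation flat Green symbols are a separate ingredient, added to the Mellin operators; see, for instance, the flat part of the edge calculus in Martin and Schulze \cite{MS}.

The purpose of this article is to show that this ingredient is redundant. Our main result, Theorem \ref{main}, gives for every $k$ an identity without remainder,
\begin{equation}\label{exact}
a(v,\zeta)=t^{-\mu}\epsilon\,\op(h^\natural)(v,\zeta)\epsilon',
\end{equation}
where $h^\natural$ belongs to the same class as $h$. The difference $\tilde h^\natural-\tilde h$ is smoothing and vanishes to infinite order at $(t,\tilde\zeta)=0$. The theorem also identifies all flat Green symbols with Mellin symbols of this kind. To our knowledge both assertions are new even for $k=1$. They imply the comparison theorems of \cite{GSS} and \cite{SW} and their analogue for any $k$, with a formula for every homogeneous component of the remainder. For $k=2$ we admit the full edge algebra on $B$. For $k\geq3$ we verify the hypotheses for the flat part of the calculus on $B$, which corresponds to the class treated in \cite{SW}; iterated asymptotics are not considered.

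The proof describes operators by their kernels in the variables $\xi=(t,t\zeta)$ and $\theta=\log(t'/t)$. The main observation is that $t[\zeta]$ is a smooth homogeneous function of $\xi\neq0$, and that polar coordinates in $\xi$ turn the definition of a classical flat Green symbol into rapid decrease. Kernels in $t'/t$ are standard in the edge calculus of Mazzeo \cite{Ma}, and Lauter and Seiler \cite{LS} compare the kernel and the Mellin descriptions for conical singularities. A related use of blow-ups in frequency space is made by Usula \cite{U}. Kernel representations of Green symbols for $k=1$ are studied by Schulze and Volpato \cite{SV}. The idea of imposing axioms on the calculus over the base appears in Abed and Schulze \cite{AS}.

Section 1 isolates the property of the operators on $B$ that we need and verifies it by induction on the order. Section 2 concerns weighted spaces and the kernels of Green symbols. In Section 3 we state the main theorem and reduce it to two propositions, which are proved in Section 4. In Section 5 we use \eqref{exact} to show that $a$ is an operator-valued symbol between weighted spaces. Statements of \cite{SW} are numbered as in the arXiv version.

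\section{Parameter-dependent operators on a corner space}

A cut-off function is a real $\omega\in C_0^\infty(\Rp)$ equal to $1$ near $0$, and $1-\omega$ is then an excision function. We write $\varphi\prec\varphi'$ if $\varphi'=1$ on $\operatorname{supp}\varphi$. We fix a smooth function $[\zeta]>0$ with $[\zeta]=|\zeta|$ for $|\zeta|\geq c_0$, and put $\varphi_\zeta(t)=\varphi(t[\zeta])$. Further, $\Gamma_\beta=\{\operatorname{Re}w=\beta\}$, $\dbar w=(2\pi i)^{-1}dw$, and $\dbar\eta=(2\pi)^{-q}d\eta$ on $\R^q$. For a compact manifold with corners $Z$ let $\dot C^j(Z)$, $j\leq\infty$, be the space of $C^j$ functions whose derivatives up to order $j$ vanish on $\partial Z$. It is the closure of $C_0^\infty(\operatorname{int}Z)$ in $C^j(Z)$.

We describe a compact corner space $B$ by its completely stretched version $\B$. This is a compact manifold with corners whose interior $B^\circ$ is the main stratum. It carries a module $\mathcal V(B)$ of vector fields. Let $\varrho_B$ be the product of defining functions of all boundary hypersurfaces. In order $0$, $\B=B$ is a closed manifold and $\mathcal V(B)$ consists of all smooth vector fields. In order $n\geq1$ there is a union $\partial_*\B$ of disjoint boundary hypersurfaces with the following properties.
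\begin{itemize}
\item[(a)] $\partial_*\B$ is covered by finitely many charts $[0,1)\times\X\times\Omega\ni(r,x,y)$, in which it is given by $r=0$. Here $X$ is a compact corner space of order $n-1$ and $\Omega\subseteq\R^q$ is an open ball.
\item[(b)] The double of $\B$ along $\partial_*\B$ is the stretched version of a corner space $2B$ of order $n-1$.
\item[(c)] $\mathcal V(B)$ agrees with $\mathcal V(2B)$ off $\partial_*\B$. In each chart it is generated by $\mathcal V(X)$, $\varrho_Xr\partial_r$ and the $\varrho_Xr\partial_{y_i}$.
\end{itemize}
This is the structure of the resolution of a compact smoothly stratified space, cf.\ \cite{ALMP}. The module $\mathcal V(B)$ is finitely generated, and its elements are tangent to $\partial\B$. We identify operators $C_0^\infty(B^\circ)\to\mathcal D'(B^\circ)$ with their kernels with respect to a smooth positive density on $\B$.

\begin{Def}\label{pl}
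Let $F=\bigcap_jF_j$ for Banach spaces $F_j$ with continuous embeddings $F_{j+1}\subseteq F_j\subseteq\mathcal D'(B^\circ\times B^\circ)$. A Fr\'echet space $\LL$ of operator families $A(\lambda)$ on $B^\circ$, $\lambda\in\R^l$, is called \emph{pseudo-local with residual space $F$} if the following holds.
\begin{itemize}
\item[\textup{(P0)}] For every $U\in C_0^\infty(B^\circ\times B^\circ)$ the map $A\mapsto\br{A(\cdot),U}$ is continuous from $\LL$ to $C^\infty(\R^l)$.
\item[\textup{(P1)}] For every $j$ there is an $N(j)\in\N$ such that, for $|\alpha|\geq N(j)$, the function $\partial^\alpha A$ is smooth with values in $F_j$ and $\sup_\lambda\br\lambda^j\|\partial^\alpha A(\lambda)\|_{F_j}$ is a continuous seminorm on $\LL$.
\item[\textup{(P2)}] $\mathcal S(\R^l,F)$ is continuously embedded in $\LL$.
\end{itemize}
We call $\LL$ \emph{affine} if, in addition, $A\mapsto(T\mapsto A(T\,\cdot))$ and $A\mapsto(\sigma\mapsto A(\cdot+\sigma))$ map $\LL$ continuously to $C^\infty(\mathrm{GL}(l,\R),\LL)$ and $C^\infty(\R^l,\LL)$, and for every continuous seminorm $\pi$ there are a continuous seminorm $\pi'$ and an $M$ with $\pi(A(\cdot+\sigma))\leq\br\sigma^M\pi'(A)$.
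\end{Def}

By (P0), (P1) and Taylor's formula,
\begin{equation}\label{poly}
|\br{\partial^\alpha A(\lambda),U}|\leq C_\alpha\br\lambda^{N(0)}\quad\text{for all }\alpha,
\end{equation}
uniformly for $A$ and $U$ in bounded sets. On an affine space the operators $\partial_{\lambda_j}$ and $\lambda_i\partial_{\lambda_j}$ act continuously.

For $\lambda=(\tau,\lambda')\in\R\times\R^{l-1}$ let $M_\OO(\LL)$ be the Fr\'echet space of all $h(w,\lambda')$ such that each $\br{h(w,\lambda'),U}$ is entire in $w$, and $h(\beta+i\tau,\lambda')$ belongs to $\LL$, boundedly for $\beta$ in compact intervals. We put $M_\OO^{-\infty}(F)=M_\OO(\mathcal S(\R^l,F))$. For test functions $u$ we set
\begin{align*}
\op(h)u(t)&=\int_{\Gamma_\beta}\int_0^\infty(t/t')^{-w}h(t,w)u(t')\frac{dt'}{t'}\dbar w,\\
\Op_t(p)u(t)&=\iint e^{i(t-t')\tau}p(t,\tau)u(t')\,dt'\dbar\tau .
\end{align*}
These integrals are understood after pairing with test functions on $B^\circ$. They exist by \eqref{poly}. By Cauchy's theorem the first does not depend on $\beta$, so we omit the weight from the notation. Operator identities always refer to test functions.

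\begin{Def}\label{flat}
For $B$ of order $0$ let $L^m_\OO(B;\R^l)=L^m_\cl(B;\R^l)$ be the space of classical parameter-dependent operators of order $m\in\R$. For $B$ of positive order fix functions $\varphi,\varphi'\in C_0^\infty([0,1)\times\Omega)$ for each chart, and $\varphi_0,\varphi_0'\in C^\infty(\B)$ vanishing near $\partial_*\B$. Then $L^m_\OO(B;\R^l)$ consists of all families
\begin{equation}\label{sum}
A(\lambda)=\sum_{\textup{charts}}\varphi\,r^{-m}\Op_y\op(h)(\lambda)\varphi'+\varphi_0A_0(\lambda)\varphi_0'+C(\lambda),
\end{equation}
where $A_0\in L^m_\OO(2B;\R^l)$, $C\in\mathcal S(\R^l,\dot C^\infty(\B\times\B))$, and $h=\tilde h(r,y,z,r\eta,r\lambda)$ with
\[
\tilde h\in C^\infty\big(\Rp\times\Omega,M_\OO(L^m_\OO(X;\R^{1+q+l}))\big).
\]
It carries the quotient topology of the space of the data $(\tilde h),A_0,C$.
\end{Def}

Our results hold for every choice of charts and localising functions. Flat Green terms are omitted from \eqref{sum} on purpose, since by Corollary \ref{same} they add nothing.

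\begin{Prop}\label{ind}
For $B$ of any order, $L^m_\OO(B;\R^l)$ is pseudo-local and affine, with $F_j=\dot C^j(\B\times\B)$.
\end{Prop}
\begin{proof}
In order $0$ we have $\partial^\alpha A\in L_\cl^{m-|\alpha|}(B;\R^l)$, which gives (P1). The other properties follow from the chain rule, Taylor's formula and Peetre's inequality for local classical symbols.

Assume the assertion for $X$ and $2B$. By \eqref{poly} for $X$, the function $\br{A(\cdot),U}\in C^\infty(\R^l)$ depends continuously on the data in \eqref{sum}. Hence the quotient is a Fr\'echet space and (P0) holds. Property (P2) is part of the definition. The substitutions $\lambda\mapsto T\lambda$ and $\lambda\mapsto\lambda+\sigma$ replace $\tilde h$ by $\tilde h(r,y,z,\tilde\eta,T\tilde\lambda)$ and $\tilde h(r,y,z,\tilde\eta,\tilde\lambda+r\sigma)$. By the induction hypothesis these depend smoothly on $T$ and $\sigma$, and each seminorm of the latter grows polynomially in $\sigma$. So the space is affine.

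Property (P1) is clear for the last two terms of \eqref{sum}. For a chart term the kernel of $\partial_\lambda^\alpha A$ with respect to $dr'dy'$ is
\[
\varphi(r,y)\varphi'(r',y')\int_{\R^q}\int_{\Gamma_\beta}r^{|\alpha|-m-z}(r')^{z-1}e^{i(y-y')\eta}(\partial^\alpha_{\tilde\lambda}\tilde h)(r,y,z,r\eta,r\lambda)\,\dbar z\,\dbar\eta .
\]
Given $j$, take $\beta=j+2$ and $J=2j+q+2$. Let $|\alpha|\geq m+2j+3+J$, and let $|\alpha|$ be at least the number $N(J)$ belonging to $X$. Then, for $z=\beta+i\rho$, all derivatives of $\partial^\alpha_{\tilde\lambda}\tilde h$ are $O(\br{\rho,\tilde\eta,\tilde\lambda}^{-J})$ in $\dot C^J(\X\times\X)$. For $r\leq1$ we have $\br{\rho,r\eta,r\lambda}\geq r\br{\rho,\eta,\lambda}$. Thus every derivative of the integrand of order $\leq j$ in $(r,x,y,r',x',y')$ is bounded by
\[
Cr^{|\alpha|-m-\beta-j}(r')^{\beta-1-j}\br{\rho,\eta,\lambda}^j\br{\rho,r\eta,r\lambda}^{-J}\leq Crr'\br{\rho,\eta,\lambda}^{-j-q-2}.
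\]
Here $C$ is a continuous seminorm of $\tilde h$. After integration these derivatives are $O(rr'\br\lambda^{-j})$, and they vanish on $\partial(\X\times\X)$. This proves (P1).
\end{proof}

Now let $B$ be a manifold with edge. We recall from \cite[Section 1]{SW} what we need about the full edge algebra $L^\mu(B,\boldsymbol g;\R^l)$, $\boldsymbol g=(\gamma,\gamma-\mu,(-1,0])$. The spaces $H^{s,\gamma}(B)$ and their subspaces with asymptotics are modelled near the edge on spaces $\mathcal W^s(\R^q,H)$. Here $H$ is a Hilbert space with a group action satisfying $\|\kappa_\nu\|\leq c\max\{\nu,\nu^{-1}\}^M$, or a projective limit of such spaces. We have \cite[Lemma 1.4]{SW}
\begin{equation}\label{W}
H^{s+M}(\R^q,H)\hookrightarrow\mathcal W^s(\R^q,H)\hookrightarrow H^{s-M}(\R^q,H).
\end{equation}
The operator-valued symbols $g\in S^\mu(\Omega\times\R^q;H,\tilde H)$ are defined by the estimates
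\begin{equation}\label{tw}
\|\kappa_{[\eta]}^{-1}\{\partial_y^{\alpha'}\partial_\eta^\alpha g(y,\eta)\}\kappa_{[\eta]}\|_{\mathcal L(H,\tilde H)}\leq C[\eta]^{\mu-|\alpha|},
\end{equation}
locally uniformly in $y$. Classical symbols have an expansion into components with $g_{(\mu-j)}(y,\nu\eta)=\nu^{\mu-j}\kappa_\nu g_{(\mu-j)}(y,\eta)\kappa_\nu^{-1}$.

The edge algebra is a union of Fr\'echet spaces $\LL$ with fixed asymptotic data. By the theorem of \cite{GSS} quoted in the introduction, such an $\LL$ is the non-direct sum of three spaces. The first is $L^\mu_\OO(B;\R^l)$, for suitable localising functions. The second consists of localised operators $\Op_y(g_M+g)(\lambda)$ with a Green symbol $g$ and a smoothing Mellin symbol $g_M=r^{-\mu}\omega_{\eta,\lambda}\mathrm{op}_M^{\gamma-n/2}(f)(y)\omega'_{\eta,\lambda}$, $n=\dim X$. The third is $\mathcal S(\R^l,L^{-\infty}(B,\boldsymbol g)_{P,Q})$, where $L^{-\infty}(B,\boldsymbol g)_{P,Q}$ consists of the operators $C$ for which
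\[
C:H^{s,\gamma}(B)\to H_P^{\infty,\gamma-\mu}(B),\qquad C^*:H^{s,\mu-\gamma}(B)\to H_Q^{\infty,-\gamma}(B)
\]
are continuous for all $s$. In $\partial_{\lambda_i}g_M$ a cut-off function is differentiated. It is a standard fact that this is a Green symbol of order $\mu-1$, depending continuously on $f$, with asymptotic types determined by that of $f$, cf.\ \cite{S98}. We enlarge $P,Q$ so that they contain these types and those of $g$.

\begin{Prop}\label{full}
Every such space $\LL\subset L^\mu(B,\boldsymbol g;\R^l)$ is pseudo-local with residual space $F=L^{-\infty}(B,\boldsymbol g)_{P,Q}$.
\end{Prop}
\begin{proof}
Write $H_P^{\infty,\gamma-\mu}(B)$ and $H_Q^{\infty,-\gamma}(B)$ as projective limits of decreasing sequences of Hilbert spaces $H^j_P$, $H^j_Q$, modelled on spaces $\mathcal W^j(\R^q,\tilde H)$. Define $F_j$ by the conditions $C\in\mathcal L(H^{-j,\gamma}(B),H_P^j)$ and $C^*\in\mathcal L(H^{-j,\mu-\gamma}(B),H_Q^j)$. Only (P1) needs proof.

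Since $\dot C^\infty(\B\times\B)$ is continuously embedded in $F$, each $F_j$ contains some $\dot C^i(\B\times\B)$. So Proposition \ref{ind} covers $L^\mu_\OO(B;\R^l)$. After one differentiation it remains to consider a Green symbol $g$. Let $H,\tilde H$ be the model spaces of $H^{-j,\gamma}(B)$ and $H_P^j$. By \eqref{tw}, all derivatives of $\partial_\lambda^\alpha g$ are $O(\br{\eta,\lambda}^{\mu-|\alpha|+2M})$ in $\mathcal L(H,\tilde H)$, where $M$ depends only on $j$. Hence, for given $i$ and large $|\alpha|$, the kernel of $\Op_y(\partial^\alpha_\lambda g)(\lambda)$ is an $\mathcal L(H,\tilde H)$-valued function of $(y,y')$ with local $C^i$ norms $O(\br\lambda^{-i})$. For large $i$, \eqref{W} gives the required operator norm estimate. The same argument applies to the adjoint kernel, which is built from the Green symbol $g^*$.
\end{proof}

\section{Weighted spaces and flat Green symbols}

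We use spaces of Kondratiev type and their customary dyadic description, cf.\ \cite{MR}. Put $B^\wedge=\R_+\times B^\circ$ and $b=\dim B$. For $s\in\N$, $\Lambda\geq1$ and $u\in C_0^\infty(B^\circ)$ let
\[
\|u\|^2_{s,\Lambda}=\sum_{i+j\leq s}\ \sum_{V_1,\dots,V_j}\|(\varrho_B\Lambda)^iV_1\cdots V_ju\|_{L^2}^2 .
\]
The $V$'s run over a fixed finite set of generators of $\mathcal V(B)$, and $L^2$ refers to $\varrho_B^{-1}$ times a smooth positive density. On $B^\wedge$ we define $\|u\|_{s,\wedge}$ by the same formula, with $t$ in place of $\Lambda$, the additional generator $\varrho_Bt\partial_t$, and the measure $dt/t$ on $\R_+$.

In both cases we take completions. We extend the definition to negative integers $s$ by $L^2$ duality, and to all real $s$ by complex interpolation between consecutive integers. A weight $\gamma$ assigns a real number to each boundary hypersurface of $\B$. We write $\varrho_B^\gamma$ for the corresponding product of powers, and $\gamma-m$ is taken componentwise. With $\|u\|_{s,\gamma,\Lambda}=\|\varrho_B^{-\gamma}u\|_{s,\Lambda}$ we have
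\begin{equation}\label{temp}
\|u\|_{s,\gamma,\Lambda}\leq(\Lambda/\Lambda'+\Lambda'/\Lambda)^{|s|+1}\|u\|_{s,\gamma,\Lambda'} .
\end{equation}
Functions in $C^\infty(\B)$ are multipliers, uniformly in $\Lambda$.

\begin{Def}
For $s,\delta,e\in\R$ the space $\mathcal E^{s,(\gamma,\delta);e}(B^\wedge)$ is defined by the norm $\|c(t)\varrho_B^{-\gamma}u\|_{s,\wedge}$, where $c(t)=t^{(b+1)/2-\delta}\br t^{\delta-s+e}$. It carries the group action $(\kappa_\nu u)(t)=\nu^{(b+1)/2}u(\nu t)$.
\end{Def}

For smooth $B$ this is the usual space $\mathcal K^{s,\delta;e}(B^\wedge)$. For $B$ of order $1$ we do not identify it with the spaces $\mathcal K^{s,(\gamma_1,\gamma_2);e}(B^\wedge)$ of \cite{SW}, but we shall see that both scales give the same flat Green symbols.

Choose $\vartheta\in C_0^\infty((1/2,2))$ such that the functions $\vartheta_n(r)=\vartheta(2^{-n}r)$, $n\in\mathbb Z$, sum to $1$. For $u$ on $\R_+\times X^\circ\times\R^q$ put $\hat u(\rho,\eta)=\iint r^{i\rho}e^{-iy\eta}u\,r^{-1}dr\,dy$ and
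\begin{equation}\label{Nn}
N_n(u)^2=\iint\|\widehat{\vartheta_nu}(\rho,\eta)\|^2_{s,\gamma',\Lambda_n}d\rho\,d\eta,\qquad\Lambda_n=\br{\rho,2^n\eta,2^n\Lambda},
\end{equation}
where $\gamma'$ is a weight on $X$.

\begin{Lem}\label{dyad}
\begin{itemize}
\item[\textup{(i)}] Let $\varrho_B^\gamma=r^{\gamma''}\varrho_X^{\gamma'}$ in a chart, up to a smooth positive factor. For $u$ supported in a fixed compact subset of the chart, $\|u\|^2_{s,\gamma,\Lambda}\sim\sum_n2^{-2n\gamma''}N_n(u)^2$ uniformly in $\Lambda$.
\item[\textup{(ii)}] Replace $(r,X,\gamma')$ by $(t,B,\gamma)$ in \eqref{Nn}, and take $q=0$, $\Lambda=1$. Then $\|u\|^2_{\mathcal E^{s,(\gamma,\delta);e}}\sim\sum_nc(2^n)^2N_n(u)^2$.
\end{itemize}
\end{Lem}
\begin{proof}
We use the notation of (i), with $c(r)=r^{-\gamma''}$; the proof of (ii) is the same. We may assume $\gamma'=0$. Let $\varphi_n(r,y)$ be functions supported where $r\sim2^n$, whose derivatives with respect to $r\partial_r$ and $\partial_y$ are bounded uniformly in $n$. In case (i) we also keep their supports in a compact subset of the chart. Consider the maps
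\[
S:u\mapsto(\widehat{\varphi_nu})_n,\qquad S':(\hat u_n)_n\mapsto\sum_n\varphi_nu_n .
\]
We claim that they are bounded, uniformly in $\Lambda$, between the unweighted space and the space with squared norm $\sum_n\iint\|\hat u_n\|^2_{s,\Lambda_n}d\rho\,d\eta$.

Let $s\in\N$. For $r\sim2^n$ the operators $\varrho_Xr\partial_r$, $\varrho_Xr\partial_y$, $\varrho_B\Lambda$ correspond, up to factors with bounded derivatives, to multiplication by $\varrho_X\rho$, $\varrho_X2^n\eta$, $\varrho_X2^n\Lambda$. Reordering them and the fields of $\mathcal V(X)$ produces only terms of the same kind and of lower order. So the claim follows from Plancherel's theorem, the Leibniz rule and the finite overlap of the supports. The two maps are transposes of each other up to a smooth positive factor, which gives the claim for negative integers. For real $s$ we interpolate. By \eqref{temp} we may first round $\Lambda_n$ to a power of $2$, so that only orthogonal sums of vector-valued $L^2$ spaces occur.

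Now apply $S$ to $cu$ with $\varphi_n=c(2^n)\vartheta_n/c$, and then $S'$ with $\varphi_n=c\,(\vartheta_{n-1}+\vartheta_n+\vartheta_{n+1})/c(2^n)$. In case (i) include in both a localising factor equal to $1$ on the given compact set. The composition returns $cu$, and both inequalities follow.
\end{proof}

Let $Z=[0,\infty]\times\B$, with the coordinate $1/t$ near $t=\infty$.

\begin{Def}
Let $H\hookrightarrow\mathcal D'(B^\wedge)$ be a Hilbert space with the group action $\kappa$ in which test functions are dense. We call $H$ \emph{tempered} if, on test functions, its norm and its dual norm are dominated by the norm of some $C^i(Z)$. A family of tempered spaces is \emph{determining} if every $C^i(Z)$ norm is dominated by one of its norms and by one of its dual norms.
\end{Def}

By Taylor's formula these notions do not change if the density in the dual pairing is multiplied by powers of boundary defining functions of $Z$.

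\begin{Lem}\label{det}
The spaces $\mathcal E^{s,(\gamma,\delta);e}(B^\wedge)$ form a determining family. For $B$ of order $1$, so do the spaces $\mathcal K^{s,(\gamma_1,\gamma_2);e}(B^\wedge)$ of \textup{\cite[Definition 2.10]{SW}}.
\end{Lem}
\begin{proof}
Both families are closed under duality; for the second see \cite[Remarks 2.5, 2.14]{SW}. It therefore suffices to compare the norms themselves with the $C^i(Z)$ norms.

The norms $\|\cdot\|_{s,\wedge}$ increase with $s$. For $s\in\N$ they are sums of $L^2$ norms of derivatives, weighted by powers of defining functions of $\partial Z$. Conversely, a smooth vector field on $Z$ becomes a combination of the generators after multiplication by such powers. So Taylor's formula and Sobolev's embedding theorem give the two inequalities.

The norms of \cite{SW} are sums of norms of localisations of $u$ in $H^s(\R^{1+b})$ or $\mathcal W^s(\R^{1+q},\mathcal K^{s,\gamma_1}(X^\wedge))$. These are taken after multiplication by a power of $t$ and a change of variables. For small $t$ the change is $t\mapsto-\log t$. For large $t$ the coordinates $(r,y)$, or the interior coordinates, are multiplied by $t$. In $C^i$ estimates these operations and their inverses cost only finitely many powers of $t^{\pm1}$ and $r^{-1}$. By \eqref{W} the $\mathcal W^s$ norm is dominated by that of $H^j(\R^{1+q},\mathcal K^{j,j}(X^\wedge))$ for some $j$. It dominates the latter for any given $j$ once $s$ and $\gamma_1$ are large. Taylor's formula and Sobolev's theorem apply again.
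\end{proof}

For a residual space $F$ put $\mathcal G(F)=\dot C^\infty([0,\infty]^2,F)$. Below, $S^\mu_\cl(\Sigma\times\R^d,\mathcal G(F))$ denotes ordinary classical symbols with values in this Fr\'echet space.

\begin{Def}\label{green}
The space $R^\mu_G(\Sigma\times\R^d;F)_\OO$ consists of all families
\[
g(v,\zeta)u(t)=\int_0^\infty\mathfrak g(v,\zeta;t[\zeta],t'[\zeta])u(t')\frac{dt'}{t'},\qquad\mathfrak g(v,\zeta;\tilde t,\tilde t')\in S^\mu_\cl(\Sigma\times\R^d,\mathcal G(F)).
\]
\end{Def}

\begin{Prop}\label{ker}
Let $F=\dot C^\infty(\B\times\B)$. Every $g\in R^\mu_G(\Sigma\times\R^d;F)_\OO$ and its formal adjoint belong to $S^\mu_\cl(\Sigma\times\R^d;H,\tilde H)$ for all tempered $H,\tilde H$. Conversely, if $g\in S^\mu_\cl(\Sigma\times\R^d;H,\tilde H)$ for all $H,\tilde H$ in a determining family, then $g\in R^\mu_G(\Sigma\times\R^d;F)_\OO$.
\end{Prop}
\begin{proof}
Here $\mathcal G(F)=\dot C^\infty(Z\times Z)$. Differentiation under the pairing shows that this space is continuously embedded in $\mathcal L(H,\tilde H)$ for tempered $H,\tilde H$.

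For a determining family it is the projective limit of the spaces $\mathcal L(H,\tilde H)$. Indeed, test functions are dense in the dual $H'$, because $H$ is reflexive and embedded in $\mathcal D'$. So, given $i$, we can choose $H,\tilde H$ with $H',\tilde H\subseteq\dot C^i(Z)$. Let $K\in\mathcal L(H,\tilde H)$, and let $K'$ be a derivative of its kernel of order $\leq i$. Then $|\br{K',u'\otimes u}|\leq C\|K\|\|u\|_{L^1}\|u'\|_{L^1}$, so $K'$ is a function bounded by $C\|K\|$. If this holds for all $i$, the kernel is smooth on $Z\times Z$. It is flat at the boundary because $K$ and its transpose take values in every $\dot C^i(Z)$.

Next, $\mathfrak g(v,\zeta)$ is the kernel of $\kappa_{[\zeta]}^{-1}g(v,\zeta)\kappa_{[\zeta]}$, and $\kappa_{[\zeta]}^{-1}(\partial_{\zeta_i}g)\kappa_{[\zeta]}$ has the kernel
\[
\partial_{\zeta_i}\mathfrak g+[\zeta]^{-1}(\partial_{\zeta_i}[\zeta])(\tilde t\partial_{\tilde t}+\tilde t'\partial_{\tilde t'})\mathfrak g .
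\]
The operator $\tilde t\partial_{\tilde t}+\tilde t'\partial_{\tilde t'}$ is continuous on $\mathcal G(F)$. By induction on the number of derivatives, the estimates \eqref{tw} for $g$ in all seminorms of $\mathcal G(F)$ are equivalent to the ordinary symbol estimates for $\mathfrak g$. This holds for every order. For large $|\zeta|$, twisted homogeneity corresponds to ordinary homogeneity of $\mathfrak g$. Homogeneous components are unique and hence independent of $H,\tilde H$. This proves both directions. Finally, taking the formal adjoint conjugates and transposes $\mathfrak g$ and multiplies it by a quotient of densities, which preserves $\mathcal G(F)$.
\end{proof}

Thus for $F=\dot C^\infty(\B\times\B)$ and $B$ of order $0$ or $1$, Definition \ref{green} gives exactly the flat Green symbols of \cite{GSS} and \cite[Definition 2.16]{SW}.

\section{The exact Mellin-edge quantisation}

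In this section and the next, $B$ has arbitrary order $k-1$, and $\LL$ is pseudo-local with residual space $F$ and parameters $(\tilde\tau,\tilde\zeta)\in\R^{1+d}$. We consider
\[
\tilde p\in C^\infty(\Rp\times\Sigma,\LL),\qquad\tilde h\in C^\infty(\Rp\times\Sigma,M_\OO(\LL)).
\]
Dropping the tilde always means $p=\tilde p(t,v,t\tau,t\zeta)$ and $h=\tilde h(t,v,w,t\zeta)$. For $A\in\LL$ write $\check A(\sigma)=\int e^{i\sigma\tau}A(\tau)\dbar\tau$. We define distributions in $\theta\in\R$ by
\[
K_h(t,v,\tilde\zeta,\theta)=\int_{\Gamma_\beta}e^{\theta w}\tilde h(t,v,w,\tilde\zeta)\dbar w,\qquad K_p(t,v,\tilde\zeta,\theta)=e^\theta\,\check{\tilde p}(t,v,1-e^\theta,\tilde\zeta).
\]
The first does not depend on $\beta$. The substitutions $t'=te^\theta$ and $\tilde\tau=t\tau$ give
\begin{equation}\label{K}
\op(h)(v,\zeta)u(t)=\int K_h(t,v,t\zeta,\theta)u(te^\theta)\,d\theta,
\end{equation}
and the same formula for $\Op_t(p)$ with $K_p$. Fix $\psi\in C_0^\infty(\R)$ equal to $1$ near $\theta=0$.

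\begin{Def}
We call $\tilde p$ and $\tilde h$ \emph{associated} if $K_h-\psi K_p=K_f$ for some $\tilde f\in C^\infty(\Rp\times\Sigma,M_\OO^{-\infty}(F))$.
\end{Def}

The pairs used in \cite[Theorem 3.2, (3.1)]{SW} satisfy $K_h=\psi K_p$; by that theorem they exist for every $\tilde p$ in the full edge algebra. The following is the usual Mellin quantisation theorem, cf.\ \cite{GSS}, \cite{S02}. We include a proof that works for every affine space.

\begin{Prop}\label{mq}
If $\LL$ is affine, every $\tilde p$ has an associated $\tilde h$, and every $\tilde h$ has an associated $\tilde p$.
\end{Prop}
\begin{proof}
Let $\Phi$ be a diffeomorphism of an open interval $I\ni0$ onto an interval, with $\Phi(0)=0$, and let $c\in C_0^\infty(I)$. For $A\in\LL$ let $T_cA$ be the Fourier transform of $c(\theta)\check A(\Phi(\theta))$. The function $\nu(\theta)=\theta/\Phi(\theta)$ is smooth and nowhere zero. Substituting $\nu(\theta)(\tau+\sigma)$ for the integration variable in $\check A$ gives
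\[
T_cA=\int A_\sigma(\cdot+\sigma)\dbar\sigma,\qquad A_\sigma=\int e^{i\theta\sigma}c(\theta)|\nu(\theta)|A(\nu(\theta)\,\cdot)\,d\theta .
\]
Only the first parameter is dilated and translated here. Since $\LL$ is affine, $\sigma\mapsto A_\sigma$ belongs to $\mathcal S(\R,\LL)$, and the first integral converges in $\LL$. To justify the substitution, pair with a test function on $B^\circ\times B^\circ$, replace $A(\tau)$ by $\psi(\varepsilon\tau)A(\tau)$, and let $\varepsilon\to0$. The convergence is dominated after integration by parts in $\theta$, because \eqref{poly} holds for every $(\tau\partial_\tau)^nA$ with the same exponent. Thus $(c,A)\mapsto T_cA\in\LL$ is a continuous bilinear map.

Given $\tilde p$, take $\Phi(\theta)=1-e^\theta$ and $c_w=e^{(1-w)\theta}\psi$. Then $\tilde h(w+i\tau)=(T_{c_w}\tilde p)(\tau)$ defines an entire $\LL$-valued function of $w$, smooth in $(t,v)$, and $K_h=\psi K_p$.

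Given $\tilde h$, take $\Phi(\sigma)=\log(1-\sigma)$ and $c(\sigma)=\psi(\Phi(\sigma))/(1-\sigma)$, and put $\tilde p=T_c(\tilde h|_{\Gamma_0})$. Then $K_p=\psi K_h$. Hence $K_h-\psi K_p=(1-\psi^2)K_h$, which has the required form by Lemmas \ref{pw} and \ref{est}\,(i) below.
\end{proof}

\begin{Def}
Let $\mathcal N(F)$ be the space of all $\tilde f\in C^\infty(\Rp\times\Sigma,M_\OO^{-\infty}(F))$ such that
\[
\partial_t^j\partial_{\tilde\zeta}^\alpha\tilde f(0,v,w,0)=0\quad\text{for all }j,\alpha,v,w.
\]
Let $\mathcal N_{\mathcal S}(F)=\mathcal N(F)\cap C^\infty(\Sigma,\mathcal S(\Rp,M_\OO^{-\infty}(F)))$.
\end{Def}

Fix $\mu\in\R$, cut-off functions $\epsilon,\epsilon',\omega,\omega'$ and excision functions $\chi,\chi'$ with $\omega\prec\omega'$, $\chi\prec\chi'$ and $\omega+\chi=1$.

\begin{Thm}\label{main}
Let $B$ be a compact corner space of any order, and let $\LL$ be pseudo-local with residual space $F$, for instance one of the spaces in Propositions \textup{\ref{ind}} and \textup{\ref{full}}. Let $\tilde p$ and $\tilde h$ be associated, and let $a$ be the edge amplitude function \eqref{a}.
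\begin{itemize}
\item[\textup{(i)}] There is exactly one $\tilde h^\natural\in C^\infty(\Rp\times\Sigma,M_\OO(\LL))$ such that
\begin{equation}\label{id}
\omega_\zeta\op(h)(v,\zeta)\omega'_\zeta+\chi_\zeta\Op_t(p)(v,\zeta)\chi'_\zeta=\op(h^\natural)(v,\zeta)
\end{equation}
for all $(v,\zeta)$. It satisfies $\tilde h^\natural-\tilde h\in\mathcal N(F)$. In particular, $a=t^{-\mu}\epsilon\,\op(h^\natural)\epsilon'$.
\item[\textup{(ii)}] The map $\tilde f\mapsto t^{-\mu}\op(f)$ is a bijection $\mathcal N_{\mathcal S}(F)\to R^\mu_G(\Sigma\times\R^d;F)_\OO$.
\item[\textup{(iii)}] The difference $g=a-t^{-\mu}\epsilon\,\op(h)\epsilon'$ belongs to $R^\mu_G(\Sigma\times\R^d;F)_\OO$. Its homogeneous components are
\[
g_{(\mu-j)}=t^{-\mu}\big\{\omega(t|\zeta|)\op(h_j)\omega'(t|\zeta|)+\chi(t|\zeta|)\Op_t(p_j)\chi'(t|\zeta|)-\op(h_j)\big\},
\]
where $\tilde h_j=\frac{t^j}{j!}(\partial_t^j\tilde h)|_{t=0}$ and $\tilde p_j=\frac{t^j}{j!}(\partial_t^j\tilde p)|_{t=0}$, $j\in\N$.
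\end{itemize}
\end{Thm}
\begin{proof}
For $\xi=(t,\tilde\zeta)\in(\Rp\times\R^d)\setminus\{0\}$ put
\[
R(\xi)=t[\tilde\zeta/t]\quad\text{for }t>0,\qquad R(0,\tilde\zeta)=|\tilde\zeta|.
\]
We have $R=|\tilde\zeta|$ for $|\tilde\zeta|>c_0t$. So $R$ is smooth up to $t=0$, positive, and homogeneous of degree $1$. For $\tilde\zeta=t\zeta$ and $t'=te^\theta$ we have $t[\zeta]=R$ and $t'[\zeta]=e^\theta R$. Hence the left side of \eqref{id} has the form \eqref{K} with the kernel
\[
\omega(R)\omega'(e^\theta R)K_h+\chi(R)\chi'(e^\theta R)K_p=K_h+G .
\]
Since $\omega+\chi=1$,
\begin{equation}\label{G}
G=-\Psi_1K_h+\Psi_2(K_p-K_h),
\end{equation}
where
\[
\Psi_1=\omega(R)(1-\omega'(e^\theta R))+\chi(R)(1-\chi'(e^\theta R)),\qquad\Psi_2=\chi(R)\chi'(e^\theta R).
\]
By Proposition \ref{left} below, $G=K_f$ for some $\tilde f\in\mathcal N(F)$. Thus \eqref{id} holds with
\[
\tilde h^\natural(t,v,w,\tilde\zeta)=\tilde h(t,v,w,\tilde\zeta)+\int e^{-w\theta}G(t,v,\tilde\zeta,\theta)\,d\theta,
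\]
and this symbol lies in the asserted class by (P2). By \eqref{K} the operators $\op(h^\natural)(v,\zeta)$ determine $K_{h^\natural}$ for $t>0$. They therefore determine $\tilde h^\natural$, and (i) is proved.

Assertion (ii) is contained in Proposition \ref{char} below.

For (iii), observe that $t^\mu g$ has the kernel $\epsilon(t)\epsilon'(te^\theta)G$. By Proposition \ref{left} this is the kernel of an element of $\mathcal N_{\mathcal S}(F)$, so $g$ is a Green symbol by (ii). By Proposition \ref{char} its components are given by the Taylor expansion of this kernel at $t=0$, with $\tilde\zeta\neq0$ and $\theta$ fixed. For small $t$ we then have $\epsilon(t)\epsilon'(te^\theta)=1$ and $R=|\tilde\zeta|$. Only $K_h$ and $K_p$ are differentiated, which gives the formula.
\end{proof}

Setting $t=0$ in $K_{h^\natural}=K_h+G$ shows that the principal edge symbol has no remainder either:
\begin{align*}
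\sigma_k(a)&:=t^{-\mu}\{\omega(t|\zeta|)\op(h_0)\omega'(t|\zeta|)+\chi(t|\zeta|)\Op_t(p_0)\chi'(t|\zeta|)\}\\
&\phantom{:}=t^{-\mu}\op(h^\natural_0),\qquad\zeta\neq0 .
\end{align*}

\begin{Cor}\label{same}
Let $\LL$ be affine. The amplitude functions $a+\epsilon g\epsilon'$, with associated $\tilde p,\tilde h$ and $g\in R^\mu_G(\Sigma\times\R^d;F)_\OO$, are exactly the Mellin-edge amplitude functions with symbols in $C^\infty(\Rp\times\Sigma,M_\OO(\LL))$. Consequently, for $l\geq1$ the space $L^m_\OO(B;\R^l)$ is unchanged if, at any of the steps of Definition \textup{\ref{flat}}, one uses edge quantisations plus flat Green symbols.
\end{Cor}
\begin{proof}
One inclusion follows from Theorem \ref{main}\,(i), (ii). Conversely, given $\tilde h$, choose an associated $\tilde p$ and a cut-off function $\epsilon''\succ\epsilon$. Then $g=t^{-\mu}\op(\epsilon''(h-h^\natural))$ is a Green symbol by (ii), and $a+\epsilon g\epsilon'=t^{-\mu}\epsilon\,\op(h)\epsilon'$. The last assertion follows by induction on the order, with $(\eta,\lambda)$ in place of $\zeta$ and $\epsilon=\epsilon'=1$ on $[0,1]$.
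\end{proof}

\begin{Rem}
For $B$ of order $1$ and $\LL=L^m_\OO(B;\R^{1+d})$, Theorem \textup{\ref{main}\,(iii)} and Proposition \textup{\ref{ker}} give \textup{\cite[Theorem 3.3]{SW}}. For the full edge algebra the residual space cannot be reduced, so flatness in $r$ fails in general. Indeed, take any $C\in F$ and $\tilde p=p_1(\tilde\tau)e^{-|\tilde\zeta|^2}C$, where $0\neq\check p_1\in C_0^\infty((-\infty,1))$ satisfies $\psi(\theta)\check p_1(1-e^\theta)=0$. Then $\tilde h=0$ is associated with $\tilde p$, and $g$ is the tensor product of $C$ with a non-zero family of operators on $\R_+$.
\end{Rem}

\section{Characterisation of Green symbols by Mellin symbols}

All estimates in this section are uniform for $v$ in compact sets and, unless stated otherwise, for $t$ in bounded sets. Derivatives are taken in $(t,v,\tilde\zeta,\theta)$. We put
\[
W=|\xi|+|\xi|^{-1}+e^{|\theta|},\qquad\xi=(t,\tilde\zeta).
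\]

\begin{Lem}\label{pw}
The kernels $K_f$ of the symbols $\tilde f\in C^\infty(\Rp\times\Sigma,M_\OO^{-\infty}(F))$ are exactly the smooth $F$-valued functions all of whose derivatives are $O((\br{\tilde\zeta}+e^{|\theta|})^{-j})$ in $F_j$ for every $j$. The kernels of the elements of $\mathcal N(F)$ are exactly the $F$-valued functions $G$, smooth for $\xi\neq0$, such that
\begin{equation}\label{rapid}
\|\partial^\alpha G\|_{F_j}\leq C_{\alpha,j}W^{-j}\quad\text{for all }\alpha,j.
\end{equation}
The space $\mathcal N_{\mathcal S}(F)$ corresponds to constants which are uniform in $t\in\Rp$.
\end{Lem}
\begin{proof}
For every $\beta$ the function $e^{-\beta\theta}K_f$ is the inverse Fourier transform of the Schwartz function $\tilde f|_{\Gamma_\beta}$. This gives the first estimates. Conversely, if $G$ satisfies them, then $\tilde f=\int e^{-w\theta}G\,d\theta$ is entire in $w$ and Schwartz on each $\Gamma_\beta\times\R^d$, locally uniformly in $\beta$. The symbol is flat at $\xi=0$ if and only if its kernel is. By Taylor's formula this amounts to an additional factor $|\xi|^j$ for $|\xi|\leq1$. A function with \eqref{rapid} extends smoothly by zero to $\xi=0$. Rapid decrease in $t$ is preserved in both directions.
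\end{proof}

\begin{Lem}\label{est}
\begin{itemize}
\item[\textup{(i)}] For every $j$ there is an $N$ such that $\theta^NK_h$ is a $C^j$ function with values in $F_j$, whose derivatives up to order $j$ are $O((\br{\tilde\zeta}+e^{|\theta|})^{-j})$.
\item[\textup{(ii)}] If $\tilde p$ and $\tilde h$ are associated, then $K_p-K_h$ is smooth with values in $F$, and all its derivatives are $O((\br{\tilde\zeta}+e^\theta)^{-j})$ in $F_j$ for every $j$.
\end{itemize}
\end{Lem}
\begin{proof}
(i) Let $N\geq N(2j+2)$. We have
\[
\theta^NK_h=\int_{\Gamma_\beta}e^{\theta w}(-\partial_w)^N\tilde h\,\dbar w .
\]
By (P1), all derivatives of $\partial_w^N\tilde h$ in $(t,v,\tilde\zeta)$ are $O(\br{\operatorname{Im}w,\tilde\zeta}^{-2j-2})$ in $F_j$ on $\Gamma_\beta$. So we may differentiate $j$ times under the integral, and the result is $O(e^{\beta\theta}\br{\tilde\zeta}^{-j})$. Now take $\beta=\pm j$.

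(ii) By Lemma \ref{pw} it suffices to consider $(1-\psi)K_p$. The identity $\sigma^N\check{\tilde p}=\int e^{i\sigma\tau}(i\partial_\tau)^N\tilde p\,\dbar\tau$ holds for all $N$. As in (i) it shows that, for $|\sigma|\geq\varepsilon>0$, all derivatives of $\check{\tilde p}$ are $O(\br{\sigma,\tilde\zeta}^{-j})$ in $F_j$ for every $j$. On the support of $1-\psi$ the variable $\sigma=1-e^\theta$ is bounded away from $0$, and $\br\sigma\sim1+e^\theta$. Derivatives in $\theta$ only produce non-negative powers of $e^\theta$.
\end{proof}

\begin{Prop}\label{left}
The distribution $G$ in \eqref{G} is the kernel of an element of $\mathcal N(F)$, and $\epsilon(t)\epsilon'(te^\theta)G$ is the kernel of an element of $\mathcal N_{\mathcal S}(F)$.
\end{Prop}
\begin{proof}
The function $\Psi_2$ and both summands of $\Psi_1$ have the form $\phi_1(x)\phi_2(x+\theta)$, where $x=\log R$ and the $\phi_i\in C^\infty(\R)$ are constant near $\pm\infty$. In the case of $\Psi_1$, the function $\phi_2$ vanishes on the open set where $\phi_1\neq0$. Taylor's formula then gives, for every $N\geq1$,
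\[
\theta^{-N}\phi_1(x)\phi_2(x+\theta)=\phi_1(x)\int_0^1\frac{(1-\sigma)^{N-1}}{(N-1)!}\phi_2^{(N)}(x+\sigma\theta)\,d\sigma .
\]
So all derivatives of $\theta^{-N}\Psi_1$ and $\Psi_2$ in $(x,\theta)$ are bounded. By homogeneity, $\partial_\xi^\alpha\log R=O(|\xi|^{-|\alpha|})$ for $\alpha\neq0$. Hence their derivatives of order $\leq i$ in $(\xi,\theta)$ are $O(W^i)$.

There is a $c>0$ such that $\max\{R,e^\theta R\}\geq c$ on $\operatorname{supp}\Psi_1$ and $\min\{R,e^\theta R\}\geq c$ on $\operatorname{supp}\Psi_2$. Since $R\sim|\xi|$ and $t$ is bounded, it follows that
\begin{align*}
W&\leq C(\br{\tilde\zeta}+e^{|\theta|})&&\text{on }\operatorname{supp}\Psi_1,\\
W&\leq C(\br{\tilde\zeta}+e^{\theta})&&\text{on }\operatorname{supp}\Psi_2 .
\end{align*}
Given $j$, take $N$ from Lemma \ref{est}\,(i) and write
\[
G=-(\theta^{-N}\Psi_1)(\theta^NK_h)+\Psi_2(K_p-K_h).
\]
By Lemma \ref{est}, $G$ is a $C^j$ function with values in $F_j$ for $\xi\neq0$, and its derivatives of order $i\leq j$ are $O(W^{i-j})$. As $j$ is arbitrary, \eqref{rapid} follows. The factor $\epsilon(t)\epsilon'(te^\theta)$ has bounded support in $t$, and its derivatives of order $i$ are $O(W^i)$. Both assertions now follow from Lemma \ref{pw}.
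\end{proof}

\begin{Prop}\label{char}
The map $\tilde f\mapsto g=t^{-\mu}\op(f)$ is a bijection from $\mathcal N_{\mathcal S}(F)$ onto $R^\mu_G(\Sigma\times\R^d;F)_\OO$. Moreover, $g_{(\mu-j)}=t^{-\mu}\op(f_j)$ for $\tilde f_j=\frac{t^j}{j!}(\partial_t^j\tilde f)|_{t=0}$.
\end{Prop}
\begin{proof}
The set $\mathbb S=\{\xi:R(\xi)=1\}$ is a compact manifold with boundary, diffeomorphic to a closed hemisphere. The map $\iota(\zeta)=(1,\zeta)/[\zeta]$ is a diffeomorphism of $\R^d$ onto its interior. Near its boundary $\mathbb S$ is the cylinder $\{0\leq t<1/c_0,\ |\tilde\zeta|=1\}$, and there $\iota(\zeta)=(1/|\zeta|,\zeta/|\zeta|)$. Thus $\mathbb S$ is the radial compactification of $\R^d$, and
\begin{equation}\label{rad}
S^\mu_\cl(\Sigma\times\R^d,\mathcal G(F))=[\zeta]^\mu\,\iota^*C^\infty(\Sigma\times\mathbb S,\mathcal G(F)).
\end{equation}
The homogeneous expansion is the Taylor expansion at $\partial\mathbb S$.

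Consider the diffeomorphism
\[
\mathbb S\times\R_+^2\to((\Rp\times\R^d)\setminus\{0\})\times\R,\qquad(\xi_0,\tilde t,\tilde t')\mapsto(\xi,\theta)=(\tilde t\xi_0,\log(\tilde t'/\tilde t)).
\]
Each of the functions $W$ and $\tilde t+1/\tilde t+\tilde t'+1/\tilde t'$ is bounded by a constant times the square of the other. The fields $\partial_\xi,\partial_\theta$ are combinations of $\tilde t\partial_{\tilde t}$, $\tilde t'\partial_{\tilde t'}$ and smooth vector fields on $\mathbb S$, and conversely. The coefficients are powers of $\tilde t$ times smooth functions on $\mathbb S$. We suppress $v$. It follows that a function $G(\xi,\theta)$ satisfies \eqref{rapid} uniformly in $t$ if and only if
\[
G^\sharp(\xi_0;\tilde t,\tilde t')=\tilde t^{-\mu}G(\tilde t\xi_0,\log(\tilde t'/\tilde t))
\]
belongs to $C^\infty(\Sigma\times\mathbb S,\mathcal G(F))$.

By Lemma \ref{pw} and \eqref{rad}, the map $\tilde f\mapsto\mathfrak g=[\zeta]^\mu\iota^*K_f^\sharp$ is therefore a bijection from $\mathcal N_{\mathcal S}(F)$ onto $S^\mu_\cl(\Sigma\times\R^d,\mathcal G(F))$. Since $t[\zeta]\iota(\zeta)=(t,t\zeta)$, we have
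\[
\mathfrak g(v,\zeta;t[\zeta],t'[\zeta])=t^{-\mu}K_f(t,v,t\zeta,\log(t'/t)).
\]
By \eqref{K}, the Green symbol defined by $\mathfrak g$ is $t^{-\mu}\op(f)$.

Finally, for large $|\zeta|$,
\[
\mathfrak g=|\zeta|^\mu\tilde t^{-\mu}K_f(\tilde t/|\zeta|,v,\tilde t\zeta/|\zeta|,\log(\tilde t'/\tilde t)).
\]
Its component of degree $\mu-j$ is the $j$-th Taylor term in the first argument of $K_f$. Inserting $\tilde t=t|\zeta|$ and $\tilde t'=t'|\zeta|$ gives the kernel of $t^{-\mu}\op(f_j)$.
\end{proof}

\section{Continuity in weighted corner spaces}

By Theorem \ref{main}\,(i), the mapping properties of edge amplitude functions reduce to those of Mellin operators.

\begin{Thm}\label{cont}
Let $B$ be a compact corner space of any order, $\gamma$ a weight, and $s,\delta,e\in\R$.
\begin{itemize}
\item[\textup{(i)}] There is a continuous seminorm $\pi$ on $L^\mu_\OO(B;\R^l)$ such that
\[
\|A(\lambda)u\|_{s-\mu,\gamma-\mu,\br\lambda}\leq\pi(A)\|u\|_{s,\gamma,\br\lambda}\quad\text{for all }A,\lambda,u.
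\]
\item[\textup{(ii)}] For $\LL=L^\mu_\OO(B;\R^{1+d})$ all edge and Mellin-edge amplitude functions belong to
\[
S^\mu\big(\Sigma\times\R^d;\mathcal E^{s,(\gamma,\delta);e}(B^\wedge),\mathcal E^{s-\mu,(\gamma-\mu,\delta-\mu);e}(B^\wedge)\big).
\]
\end{itemize}
\end{Thm}

Both parts rest on one estimate. We use the notation \eqref{Nn}, and write $N_n'$ for the same expression with $(s-\mu,\gamma'-\mu)$ in place of $(s,\gamma')$. Let $\|\cdot\|_{(\Lambda)}$ be the operator norm on $X$ from $\|\cdot\|_{s,\gamma',\Lambda}$ to $\|\cdot\|_{s-\mu,\gamma'-\mu,\Lambda}$.

\begin{Lem}\label{schur}
Let $h(r,y,z,\eta)$ be a smooth function with values in these bounded operators, entire in $z$. Assume that
\[
\|(r\partial_r)^j\partial_y^\alpha h(r,y,\beta+i\rho,\eta)\|_{(\Lambda_n)}\leq C_{j,\alpha}(\beta)\quad\text{for }r\in\operatorname{supp}\vartheta_n,\ n\in\mathbb Z,
\]
with locally bounded functions $C_{j,\alpha}$. If $q>0$, assume also that $h$ vanishes for $r\geq1$ and for $y$ outside a fixed compact set. Then, for every $L>0$,
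\[
N_n'(\Op_y\op(h)u)\leq C\sum_{n'}2^{-L|n-n'|}N_{n'}(u).
\]
The constant $C$ is independent of $\Lambda$ and bounded by a multiple of a finite sum of the numbers $C_{j,\alpha}(\beta)$.
\end{Lem}
\begin{proof}
Put $u_1=(2^{-n}r)^\beta\vartheta_{n'}u$ and $\Xi=(\rho,\eta)$. Integrating over $\Gamma_\beta$, we find that $\vartheta_n\Op_y\op(h)\vartheta_{n'}u$ has the transform
\[
\int H_n(\Xi-\Xi',\Xi')\hat u_1(\Xi')\dbar\Xi' .
\]
Here $H_n(\cdot,\Xi')$ is the transform of $\vartheta_n(r)(2^{-n}r)^{-\beta}h(r,y,\beta+i\rho',\eta')$. In the variables $(\log r,y)$ the support of this function has bounded measure. Integration by parts gives
\[
\|H_n(\Xi-\Xi',\Xi')\|_{(\Lambda_n(\Xi'))}\leq C_J\br{\Xi-\Xi'}^{-J}\quad\text{for every }J.
\]
For $q>0$ only $n\leq0$ occurs, so in all cases $(\Lambda_n(\Xi)/\Lambda_n(\Xi'))^{\pm1}\leq C\br{\Xi-\Xi'}$. By \eqref{temp} and Young's inequality,
\[
N_n'(\Op_y\op(h)\vartheta_{n'}u)^2\leq C\int\|\hat u_1(\Xi)\|^2_{s,\gamma',\Lambda_n}d\Xi .
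\]
Now $u_1$ is $2^{\beta(n'-n)}\vartheta_{n'}u$ multiplied by a fixed test function of $2^{-n'}r$. That multiplication is a convolution in $\rho$, and it is uniformly bounded by the same argument. Replacing $\Lambda_n$ by $\Lambda_{n'}$ costs a factor $C2^{(|s|+1)|n-n'|}$. Choose $\beta=\pm(L+|s|+1)$ with the sign of $n-n'$, and sum over $n'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
(i) In order $0$ we have $\|u\|_{s,\Lambda}\sim\|(\Lambda^2+\Delta)^{s/2}u\|_{L^2}$ for the non-negative Laplacian $\Delta$. The assertion is then the standard estimate for parameter-dependent operators, cf.\ \cite[\S9]{Sh}.

Assume (i) for $X$ and $2B$, and consider \eqref{sum}. The term $C(\lambda)$ is bounded by \eqref{temp}. The term $\varphi_0A_0\varphi_0'$ is bounded because the norms over $B$ and $2B$ are equivalent on functions supported away from $\partial_*\B$. For a chart term apply Lemma \ref{schur} to $\varphi(r,y)\tilde h(r,y,z,r\eta,r\lambda)$ with $\Lambda=\br\lambda$. On the relevant supports $\Lambda_n\sim\br{\rho,r\eta,r\lambda}$. The derivative $r\partial_r$ acts on $\tilde h$ as $r\partial_r+\tilde\eta\cdot\partial_{\tilde\eta}+\tilde\lambda\cdot\partial_{\tilde\lambda}$, which is continuous by Proposition \ref{ind}. So the hypothesis of the lemma follows from (i) for $X$. The factor $r^{-\mu}$ accounts for the shift of the weight $\gamma''$. Lemma \ref{dyad}\,(i) and Young's inequality for sequences, with $L>|\gamma''|$, complete the induction.

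(ii) By Theorem \ref{main}\,(i) it suffices to treat $a=t^{-\mu}\epsilon\,\op(h)\epsilon'$. Derivatives in $v$ preserve this form. Moreover,
\[
\kappa_{[\zeta]}^{-1}(\partial_\zeta^\alpha a)\kappa_{[\zeta]}=[\zeta]^{\mu-|\alpha|}\,t^{-\mu}\op(h_{\alpha,\zeta})\,\epsilon'(t/[\zeta]),
\]
where
\[
h_{\alpha,\zeta}(t,w)=\epsilon(t/[\zeta])\,t^{|\alpha|}(\partial^\alpha_{\tilde\zeta}\tilde h)(t/[\zeta],v,w,t\zeta/[\zeta]).
\]
On the support of $\epsilon(t/[\zeta])$ we have $\br{t\zeta/[\zeta]}\sim\br t$. The operators $\tilde\zeta^{\alpha'}\partial^\alpha_{\tilde\zeta}$ with $|\alpha'|\leq|\alpha|$ act continuously on $\LL$, so the factor $t^{|\alpha|}$ is absorbed. Applying $t\partial_t$ produces terms of the same kind. By (i), $h_{\alpha,\zeta}$ therefore satisfies the hypothesis of Lemma \ref{schur} over $B$, with $q=0$ and $\Lambda=1$. The bounds are uniform in $\zeta$ and locally uniform in $v$.

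The target space has the weight function $t^\mu c(t)$, which compensates the factor $t^{-\mu}$. Also $c(2^n)/c(2^{n'})\leq2^{L'|n-n'|}$ for some $L'$. Hence Lemma \ref{dyad}\,(ii) and Young's inequality show that $t^{-\mu}\op(h_{\alpha,\zeta})$ is uniformly bounded between the two spaces. Multiplication by $\epsilon'(t/[\zeta])$ is uniformly bounded as well. This proves \eqref{tw}. Smoothness in the operator norm follows from the locally uniform bounds for all derivatives.
\end{proof}

\end{document}
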